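\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Quasineutral Limit\\ for Ions with Thermalised Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffin-Pickering and Iacobelli derived the kinetic isothermal Euler system from the Vlasov--Poisson system with massless electrons, in dimensions two and three, for rough perturbations of analytic data. We give a short, self-contained proof of their theorem. Testing the rough solution along the characteristics of the analytic one yields a linear Volterra inequality for the difference of the electric fields. This inequality replaces both the Wasserstein stability estimate and the growth estimates of earlier proofs. It holds in every dimension and allows larger perturbations. We also recover the mean field limit and the combined limit of the same authors.
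\end{abstract}

\section{Introduction}

The ions of a plasma move slowly compared with its electrons. To describe the ions, one may therefore suppose that the electrons are in thermal equilibrium at each instant, with density $e^U$ in the electrostatic potential $U$. The ion distribution $f(t,x,v)$, a probability density on $\bt^d\times\br^d$ with $\bt^d=\br^d/\bz^d$, then solves the \emph{Vlasov--Poisson system with massless electrons}
\begin{equation}\label{vpme}
(VPME)_\e:\qquad
\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\\
E=-\nabla U,\\
e^U-\e^2\Delta U=\rho[f]:=\int_{\br^d} f\di v.
\end{cases}
\end{equation}
The parameter $\e\in(0,1]$ is the Debye length, in units of the size of the domain.

\paragraph{The quasineutral limit}
Setting $\e=0$ gives the \emph{kinetic isothermal Euler} system
\begin{equation}\label{KIE}
(KIE):\qquad \partial_t g+v\cdot\nabla_x g-\nabla U\cdot\nabla_v g=0,\qquad U=\log\rho[g].
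\end{equation}
Grenier \cite{Grenier} justified the corresponding limit for electrons when the data are uniformly analytic in $x$. In Sobolev regularity such limits can fail \cite{HKH}, and positive results impose a stability condition on the velocity profile \cite{HKR,BG}. Han-Kwan and Iacobelli \cite{HKI1,HKI2} showed that analytic data may be perturbed roughly, if the perturbation is small enough in a Wasserstein distance. For \eqref{vpme} with $d=2,3$ this was proved by Griffin-Pickering and Iacobelli \cite[Theorem 2.7]{GPI}, for perturbations of size $1/\exp\exp\exp\exp(C\e^{-2})$. That theorem is the subject of this paper. Under uniform moment bounds, the same authors later reached the size $\exp(-C\e^{-\zeta})$, with $\zeta=11$ for $d=2$ and $\zeta\ge62$ for $d=3$ \cite{GPI23}. See \cite{Iac26} for a recent survey.

The proofs in \cite{GPI,GPI23} rest on three things. The first is the analytic case, which is quoted. The second is a $W_2$ stability estimate for solutions with bounded density, in the manner of Loeper \cite{Loep} or Iacobelli \cite{Iac22}. The third is an a priori bound on the density of the rough solution, explicit in $\e$. It requires a separate argument in each dimension; for $d=3$, \cite{GPI} adapts the method of Batt and Rein \cite{BR}.

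We keep the idea from \cite{HKI1} of comparing the rough solution with the analytic solution at the same $\e$, but we use the fact that the analytic solution has a uniformly Lipschitz flow. As long as the two electric fields are close, the velocities in the rough solution change by $O(1)$, so its density is bounded in terms of its initial datum. Conversely, as long as this bound holds, Duhamel's formula along the Lipschitz flow gives a linear inequality that keeps the fields close. A continuity argument closes the loop. We need no growth estimates, no Loeper estimate, no conservation of energy and no decomposition of the potential. We also prove the analytic case, by a contraction argument that includes the value $\e=0$.

Several of our tools are borrowed. The bounds on the Poisson--Boltzmann equation in Lemma \ref{lem:PB} are standard, and estimates of this kind were applied to the present problem in \cite[Section 3]{GPI23}. Volterra equations obtained by integrating along characteristics are central in \cite{MV,HKR}. Stability estimates that ask for regularity of only one solution appear, for example, in \cite{LS}; there a velocity derivative of that solution is needed, whereas we only differentiate its field. Our analytic norms are modelled on those of Duchon and Robert \cite{DR} for vortex sheets. For another construction of analytic solutions to a singular Vlasov equation, see \cite{JN}.

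\paragraph{The mean field limit}
The paper \cite{GPI} also derives \eqref{vpme} and \eqref{KIE} from a system of extended charges; a different cut-off is treated in \cite{GP24}. We recover both derivations in the last two sections. There we follow the scheme of Lazarovici \cite{Laz}, as \cite{GPI} does, and the savings come from the estimates already established for the quasineutral limit.

\section{Structure of the paper and main results}

Section \ref{sec:electric} contains the elliptic estimates, Section \ref{sec:stab} the stability argument and Section \ref{sec:analytic} the analytic case. They are assembled in Section \ref{sec:QN}, which completes the proof of the main theorem. Sections \ref{sec:MF} and \ref{sec:MFQN} treat the particle system.

\subsection{Preliminary definitions}

\paragraph{Notation:}
We write $\|\cdot\|_p$ for $L^p$ norms, $|x-y|$ for the distance on $\bt^d$, and $W_1\le W_2$ for the Wasserstein distances. Recall that $|\int\psi\di(\mu-\nu)|\le \mathrm{Lip}(\psi)\,W_1(\mu,\nu)$. The energy and the analytic norms of \cite{GPI} are
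\[
\mathcal E_\e[f]=\frac12\int|v|^2f\di x\di v+\frac{\e^2}2\int|\nabla U|^2\di x+\int Ue^U\di x,
\qquad
\|u\|_{B_\delta}=\sum_{k\in\bz^d}|\hat u(k)|\,\delta^{|k|}.
\]
For a probability measure $h$ and a probability density $f$ on $\bt^d\times\br^d$, we set
\[
\hat h(k,\xi)=\int e^{-2\pi i(k\cdot x+\xi\cdot v)}\di h,
\qquad
M(f)=\sum_{n\in\bz^d}\|f\|_{L^\infty(\bt^d\times(n+[0,1)^d))}\ \ge1 .
\]

\paragraph{Solutions:}
A solution is a weakly continuous curve of probability measures that satisfies the equations in the sense of distributions, with $U(t)\in H^1\cap L^\infty$. We write $U_f$ and $E_f$ for the potential and field of a solution $f$. It has \emph{bounded density} if $\rho[f]\in L^\infty([0,T]\times\bt^d)$. In that case, for $\e>0$, the field is bounded and log-Lipschitz by Section \ref{sec:electric}. The equations $\dot X=V$, $\dot V=E_f(t,X)$ therefore define a unique flow, which preserves volume. Uniqueness of characteristics implies that a nonnegative solution of the transport equation is the image of its datum under the flow \cite[Theorem 3.1]{Amb}.

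For $d=2,3$ and $\e>0$, a bounded, compactly supported datum gives rise to a unique global solution with bounded density, both for \eqref{vpme} and for its regularisation \eqref{reg} below \cite{GPI-WP}. As in \cite{GPI}, this specifies the solutions under discussion. We use no estimate from \cite{GPI-WP}.

Finally, suppose that $h_1,h_2$ are transported by fields $E_1,E_2$, and that $E_2$ is $L$-Lipschitz in $x$. Apply Gr\"onwall's lemma to a pair of characteristics and integrate against an optimal coupling of the data, as in \cite{Dob}. This gives
\begin{equation}\label{dob}
\sup_{t\le T}W_1(h_1(t),h_2(t))\le C_{L,T}\Big(W_1(h_1(0),h_2(0))+\int_0^T\|E_1-E_2\|_\infty\di t\Big).
\end{equation}

\subsection{Quasineutral limit}

The main result is \cite[Theorem 2.7]{GPI}, with two exponentials in place of four.

\begin{thm}[Quasineutral limit]\label{thm:main}
Let $d=2,3$. Let $f_\e(0)$ and $g_\e(0)$ be probability densities with the following properties.
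\begin{itemize}
\item (Uniform bounds) $\|f_\e(0)\|_\infty\le C_0$ and $\mathcal E_\e[f_\e(0)]\le C_0$.
\item (Support) $f_\e(0,x,v)=0$ for $|v|>\exp(C_1\e^{-2})$, where $C_1>0$.
\item (Analyticity) $\sup_{\e,v}\,(1+|v|^2)\|g_\e(0,\cdot,v)\|_{B_\delta}<\infty$ for some $\delta>1$.
\item (Closeness) $W_2(f_\e(0),g_\e(0))\le\exp(-\exp(C_2\e^{-2}))$ for some $C_2>dC_1/2$.
\item (Convergence) $g_\e(0)\to g(0)$ in distributions as $\e\to0$, and $\inf\rho[g(0)]>0$.
\end{itemize}
Let $f_\e$ be the bounded density solution of \eqref{vpme} starting from $f_\e(0)$. Then \eqref{KIE} has a solution $g$ starting from $g(0)$ on some interval $[0,T_*]$, $T_*>0$, and
\begin{equation}\label{conclusion}
\lim_{\e\to0}\ \sup_{t\le T_*}W_1(f_\e(t),g(t))=0 .
\end{equation}
\end{thm}

\begin{remark}
Positivity of $\rho[g(0)]$ is needed for the logarithm in \eqref{KIE} to be defined. In \cite{GPI} it is ensured by the hypothesis $\|\rho[g_\e(0)]-1\|_{B_\delta}\le\eta$. The constant $\eta$ there must be small, since the proof invokes the analytic result of \cite{HKI1}; this is explicit in \cite{HKI1,GPI23}. Any $\eta<1$ gives $\rho[g(0)]\ge1-\eta$, so our hypothesis is weaker.
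\end{remark}

We deduce Theorem \ref{thm:main} from a statement that holds in every dimension.

\begin{thm}[General form]\label{thm:general}
Let $d\ge1$. Let $g_\e(0)$ and $g(0)$ be probability measures with finite first moment such that, for some $C,\gamma>0$ and all $\e,k,\xi$,
\begin{equation}\label{hypA}
|\hat g_\e(0,k,\xi)|\le Ce^{-\gamma|k|},\qquad \lim_{\e\to0}W_1(g_\e(0),g(0))=0,\qquad \inf\rho[g(0)]>0.
\end{equation}
Then there are $T_*,K>0$ and a solution $g$ of \eqref{KIE} on $[0,T_*]$ starting from $g(0)$ such that \eqref{conclusion} holds for any bounded density solutions $f_\e$ of \eqref{vpme} on $[0,T_*]$ which, for small $\e$, satisfy $M(f_\e(0))<\infty$ and
\begin{equation}\label{threshold}
W_1(f_\e(0),g_\e(0))\le e^{-K\Lambda_\e},\qquad \Lambda_\e:=\e^{-1}\sqrt{M(f_\e(0))}.
\end{equation}
\end{thm}

\begin{remark}
If $f_\e(0)\le C(1+|v|)^{-q}$ with $q>d$, as in \cite{GPI23}, then $M(f_\e(0))$ is bounded and the admissible size is $\exp(-C/\e)$. Thus $\zeta=1$ for analytic reference data. The general theorem of \cite{GPI23} also covers reference solutions that merely have bounded density, which we do not consider.
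\end{remark}

\subsection{Mean field limit and combined limit}

Fix a smooth, radial, compactly supported probability density $\chi$, and let $\chi_r=r^{-d}\chi(\cdot/r)$, periodised. The regularised system is
\begin{equation}\label{reg}
\partial_t h+v\cdot\nabla_x h+E\cdot\nabla_v h=0,\qquad E=-\chi_r*\nabla U,\qquad e^U-\e^2\Delta U=\chi_r*\rho[h].
\end{equation}
The particle system of \cite{GPI} is $\dot X_i=V_i$, $\dot V_i=E(t,X_i)$, where $E$ is the field that \eqref{reg} assigns to $\mu^N=\frac1N\sum_{i=1}^N\delta_{(X_i,V_i)}$. Thus $\mu^N$ solves \eqref{reg}. The next two statements are \cite[Theorems 2.9 and 2.10]{GPI}, the second with two exponentials in place of three.

\begin{thm}[Mean field limit]\label{thm:MF}
Let $\e=1$ and $r=r(N)\to0$. Suppose that \eqref{vpme} and \eqref{reg} have solutions $f$ and $f_r$ on $[0,T]$ with the same datum $f(0)$, and with densities at most $M$. There is $C=C(d,\chi,M,T)$ such that, if
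\[
W_2^2(\mu^N(0),f(0))\le r^{\,d+2+C|\log r|^{-1/2}}\quad\text{for large }N,
\]
then $\sup_{t\le T}W_2(\mu^N(t),f(t))\to0$.
\end{thm}

\begin{thm}[Combined limit]\label{thm:MFQN}
In the setting of Theorem \ref{thm:main}, let $\e=\e(N)\to0$ and $r=r(N)$. Suppose that, for some $C_3>dC_1$, some $\beta>0$ and all large $N$,
\[
r\le\exp(-\exp(C_3\e^{-2})),\qquad W_2^2(\mu^N(0),f_\e(0))\le r^{d+2+\beta}.
\]
Then $\sup_{t\le T_*}W_1(\mu^N(t),g(t))\to0$.
\end{thm}

\section{Estimates on the electric field}\label{sec:electric}

Because the exponential is increasing, it has a favourable sign in both of the estimates we need.

\begin{lem}\label{lem:PB}
Let $U_i\in H^1\cap L^\infty(\bt^d)$ solve $e^{U_i}-\e^2\Delta U_i=\rho_i$, where $\rho_1,\rho_2$ are bounded probability densities. Then, with $\phi=U_1-U_2$,
\[
\e^2\|\Delta U_i\|_\infty\le\|\rho_i\|_\infty,
\qquad
\e^2\|\nabla\phi\|_2^2\le\int\phi\,(\rho_1-\rho_2)\di x .
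\]
\end{lem}

\begin{proof}
Testing the equation with $w=(U_i-\log\|\rho_i\|_\infty)_+$ gives $\int(e^{U_i}-\rho_i)w\le0$. The integrand is positive wherever $w>0$, so $w=0$. Hence both $e^{U_i}$ and $\rho_i$ take values in $[0,\|\rho_i\|_\infty]$, which gives the first bound. For the second, test the difference of the equations with $\phi$ and use $(e^{U_1}-e^{U_2})\phi\ge0$.
\end{proof}

The following linear estimates are classical.

\begin{lem}\label{lem:heat}
If $\Delta\phi\in L^\infty(\bt^d)$ and $0<\tau\le1$, then, with $C=C(d)$,
\begin{align}
\|\nabla\phi\|_\infty&\le C\|\Delta\phi\|_\infty,\label{sup}\\
\|\nabla\phi\|_\infty&\le C\tau^{-d/4}\|\nabla\phi\|_2+C\tau^{1/2}\|\Delta\phi\|_\infty,\label{interp}\\
|\nabla\phi(x)-\nabla\phi(y)|&\le C\|\Delta\phi\|_\infty\,|x-y|\,\big(1+\big|\log|x-y|\big|\big).\label{loglip}
\end{align}
\end{lem}

\begin{proof}
The heat kernel $p_s$ of $\bt^d$ satisfies $\|\nabla^jp_s\|_1\le Cs^{-j/2}e^{-s}$ for $j=1,2$, and $\|p_\tau\|_2\le C\tau^{-d/4}$. The formula $\nabla\phi=-\int_0^\infty\nabla p_s*\Delta\phi\di s$ gives \eqref{sup}. The part $s<\tau$ of this integral is at most $C\tau^{1/2}\|\Delta\phi\|_\infty$. The part $s>\tau$ equals $p_\tau*\nabla\phi$, which gives \eqref{interp}. That part also has Lipschitz constant at most $C(1+|\log\tau|)\|\Delta\phi\|_\infty$, and the choice $\tau=\min(1,|x-y|^2)$ gives \eqref{loglip}.
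\end{proof}

\section{Stability around a Lipschitz flow}\label{sec:stab}

The next proposition is the main step. The bound on the density of the rough solution is one of its conclusions.

\begin{prop}\label{prop:stab}
Given $d,L,T$, there is $K$ with the following property. Let $0<\e\le1$, and let $f,g$ be bounded density solutions of \eqref{vpme} on $[0,T]$, with $\|U_g\|_{C([0,T];C^2)}\le L$ and $M:=M(f(0))<\infty$. Put $\Lambda=\sqrt M/\e$. If $W_1(f(0),g(0))\le e^{-K\Lambda}$, then on $[0,T]$
\[
\rho[f]\le KM,\qquad \|E_f-E_g\|_\infty\le e^{-\Lambda}.
\]
\end{prop}

\begin{proof}
Write $\omega=e^{-K\Lambda}$, and note that $1\le\e^{-1}\le\Lambda$. Constants $C$ depend on $d,L,T$ but not on $K$. Let $\Phi_{t,s}=(X_{t,s},V_{t,s})$ be the flow of $E_g$ from time $s$ to time $t\ge s$. It is of class $C^1$ and preserves volume. By Gr\"onwall's lemma and $\partial_tX_{t,s}=V_{t,s}$,
\begin{equation}\label{flow}
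|\nabla_{x,v}\Phi_{t,s}|\le C,\qquad|\nabla_vX_{t,s}|\le C(t-s).
\end{equation}
Both fields are bounded, so $Q(t)=\int_0^t\|E_f-E_g\|_\infty\di s$ is continuous. Let $t_*$ be the largest time in $[0,T]$ with $Q(t_*)\le1$. In what follows, $0\le s\le t\le t_*$.

\medskip\noindent\textbf{Control of the density:}
The measure $(\Phi_{t,s})_\#f(s)$ is obtained from $f(0)$ by following $E_f$ up to time $s$ and then $E_g$ up to time $t$. This map preserves volume and changes each velocity by at most $LT+1$. So, if $c_n$ is the $n$th term of the sum defining $M$, the measure has density at most $\sum_nc_n\mathbf 1\{|v-n|\le LT+1+\sqrt d\}$. Integrating in $v$, we find
\begin{equation}\label{density}
(X_{t,s})_\#f(s)\le CM\di x,\qquad\text{and in particular}\qquad\rho[f(t)]\le CM .
\end{equation}
Fix $t$ and let $\phi=U_f(t)-U_g(t)$. Lemma \ref{lem:PB} and \eqref{sup} give
\begin{equation}\label{crude}
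\|\Delta\phi\|_\infty+\|\nabla\phi\|_\infty\le C\Lambda^2 .
\end{equation}

\medskip\noindent\textbf{Control of the field in $L^2$:}
Let $y(s)=\|E_f(s)-E_g(s)\|_2$, so that $y(t)=\|\nabla\phi\|_2$. The $C^1$ function $\psi_s=\phi\circ X_{t,s}$ is constant along the characteristics of $g$. Its derivative along those of $f$ is therefore $(E_f-E_g)\cdot\nabla_v\psi_s$. Since $\psi_t=\phi$,
\[
\int\phi\,\big(\rho[f(t)]-\rho[g(t)]\big)\di x
=\int\psi_0\di\big(f(0)-g(0)\big)+\int_0^t\!\!\int(E_f-E_g)(s)\cdot\nabla_v\psi_s\di f(s)\di s .
\]
By Lemma \ref{lem:PB}, the left side is at least $\e^2y(t)^2$. By \eqref{flow} and \eqref{crude}, the first term on the right is at most $C\Lambda^2\omega$. By \eqref{flow}, the Cauchy--Schwarz inequality and \eqref{density}, the inner integral of the second term is at most
\[
C(t-s)\Big(\int|E_f-E_g|^2\di f(s)\Big)^{1/2}\Big(\int|\nabla\phi|^2\circ X_{t,s}\di f(s)\Big)^{1/2}\le CM(t-s)\,y(s)\,y(t).
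\]
Divide by $\e^2$. For $A,B\ge0$, the inequality $y^2\le A^2+By$ implies $y\le A+B$, so
\begin{equation}\label{volterra}
y(t)\le C\Lambda^2\sqrt\omega+C\Lambda^2\int_0^t(t-s)\,y(s)\di s .
\end{equation}
As $y$ is bounded, iteration gives $y(t)\le C\Lambda^2\sqrt\omega\,\cosh(C\Lambda t)\le e^{C\Lambda}\sqrt\omega$.

\medskip\noindent\textbf{Control of the field in $L^\infty$:}
Apply \eqref{interp} with $\tau=\omega^{2/(d+2)}$, together with \eqref{crude}:
\begin{equation}\label{final}
\|E_f(t)-E_g(t)\|_\infty\le e^{C\Lambda}\,\omega^{1/(d+2)}=e^{(C-K/(d+2))\Lambda}.
\end{equation}
For $K$ large, this is at most $\min(e^{-\Lambda},1/(2T))$. Then $Q(t_*)\le1/2$, which forces $t_*=T$. The conclusions are now \eqref{density} and \eqref{final}.
\end{proof}

\section{Analytic solutions}\label{sec:analytic}

We now construct the reference solutions. Results of this type are due to Grenier \cite{Grenier} and, for ions, to Han-Kwan and Iacobelli \cite{HKI1}, who use a multi-fluid formulation. We solve directly for the potential. In this section, $\e=0$ refers to \eqref{KIE}, with datum $g_0(0):=g(0)$.

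\begin{prop}\label{prop:analytic}
Assume \eqref{hypA}. There are $T,\e_0>0$ and, for $0\le\e\le\e_0$, bounded density solutions $g_\e$ of \eqref{vpme} on $[0,T]$ with data $g_\e(0)$, whose potentials are bounded in $C([0,T];C^2)$ and converge in that space to $U_{g_0}$ as $\e\to0$.
\end{prop}

The Fourier bound in \eqref{hypA} passes to the limit, so $a:=\rho[g(0)]$ is real analytic and positive. Put $c=\max a$ and $b=1-a/c$, so that $0\le b<1$. Fix $0<\sigma\le\gamma/4$ so small that $b$ is holomorphic near the strip $|\operatorname{Im}x|\le\sigma$ and satisfies $|b|\le\theta<1$ on it. Let $0<T\le1/4$. Constants in this section do not depend on $T$ or $\e$.

Let $\cA$ be the Banach space of continuous real functions on $[0,T]\times\bt^d$ with finite norm
\[
\|U\|_\cA=\sum_{k}\ \sup_{t\le T}\ (1+|k|)\,e^{\sigma(3-t/T)|k|}\,|\hat U(t,k)| .
\]
It embeds in $C([0,T];C^2)$, and it is a Banach algebra because the weight is submultiplicative in $k$. A holomorphic function bounded by $1$ on the strip has Fourier coefficients at most $e^{-2\pi\sigma|k|}$, and hence norm at most $C$. In particular, $a$, $\log a$ and $\Delta\log a$ have norm at most $C$.

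\subsection{The linearised Poisson--Boltzmann equation}

\begin{lem}\label{lem:resolvent}
For $\e\ge0$, the operator $a-\e^2\Delta$ has a right inverse $R_\e:\cA\to\cA$ of norm at most $C$. For each $u\in\cA$, we have $R_\e u\to R_0u$ as $\e\to0$.
\end{lem}

\begin{proof}
The operator $J_\e=(1-\e^2\Delta/c)^{-1}=\int_0^\infty e^{-s}e^{s\e^2\Delta/c}\di s$ is an average of translations, and translations are isometries of $\cA$. Since $a-\e^2\Delta=cJ_\e^{-1}(1-J_\e b)$, we take
\[
R_\e=c^{-1}\sum_{n\ge0}(J_\e b)^nJ_\e .
\]
As in the Feynman--Kac formula, $(J_\e b)^nu$ is an average of products of $n$ translates of $b$ and one translate of $u$. A product of $n$ translates of $b$ is bounded by $\theta^n$ on the strip, so $\|(J_\e b)^nu\|_\cA\le C\theta^n\|u\|_\cA$. The series thus converges uniformly in $\e$. Finally, $J_\e u\to u$ in $\cA$ by dominated convergence in $k$, so we may pass to the limit term by term.
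\end{proof}

\subsection{The linear Vlasov equation}

For $U\in\cA$, transport $g_\e(0)$ by the field $-\nabla U$, and let $P_\e(U)$ be the spatial density of the result.

\begin{lem}\label{lem:vlasov}
For $T$ small, $P_\e$ maps the ball $\|U-\log a\|_\cA\le1$ into $\cA$, with Lipschitz constant at most $CT$. On this ball, $P_\e(U)\to P_0(U)$ in $\cA$ as $\e\to0$. Moreover, $\|P_\e(\log a)-a\|_\cA\to0$ as $(T,\e)\to(0,0)$.
\end{lem}

\begin{proof}
Let $H(t,k,\xi)$ be the Fourier transform of the transported measure, and put $\xi_s=\xi+(t-s)k$. Differentiating $e^{-2\pi i(k\cdot X(s)+\xi_s\cdot V(s))}$ along characteristics, we obtain
\begin{equation}\label{duhamel}
H=S_\e+B(U,H),
\end{equation}
where $S_\e(t,k,\xi)=\hat g_\e(0,k,\xi+tk)$ and
\[
B(U,H)(t,k,\xi)=-4\pi^2\int_0^t\sum_{l\in\bz^d}(l\cdot\xi_s)\,\hat U(s,l)\,H(s,k-l,\xi_s)\di s .
\]
For $j\in\{-1,3\}$, let $\cX_j$ be the Banach space of functions, continuous in $(t,\xi)$, with finite norm
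\[
\|H\|_{\cX_j}=\sum_k\ \sup_{t\le T,\ \xi}\ (1+|k|+|\xi|)\,w_j\,|H|,\qquad
w_j(t,k,\xi)=e^{\sigma(j-t/T)|k|-\sigma(1+t/T)|\xi|}.
\]
The weight decays in $\xi$, so no regularity in $v$ is required. We claim that
\begin{equation}\label{bilinear}
\|B(U,H)\|_{\cX_j}\le CT\,\|U\|_\cA\|H\|_{\cX_j}.
\end{equation}
Put $p=|k|+|\xi|$. Using first $|\xi_s|\le|\xi|+(t-s)|k|$ and $T\le1/4$, and then $|j-s/T|\le3-s/T$, we have
\[
w_j(t,k,\xi)\le e^{-\sigma(t-s)p/(2T)}\,w_j(s,k,\xi_s),
\qquad
w_j(s,k,\xi_s)\le e^{\sigma(3-s/T)|l|}\,w_j(s,k-l,\xi_s).
\]
Let $\alpha_l$ and $\beta_l$ be the terms of the sums defining $\|U\|_\cA$ and $\|H\|_{\cX_j}$. They absorb the factors $|l|$ and $|\xi_s|$, so
\[
(1+p)\,w_j\,|B(U,H)|\le4\pi^2(1+p)\int_0^te^{-\sigma(t-s)p/(2T)}\di s\,\sum_l\alpha_l\beta_{k-l}
\le4\pi^2\Big(T+\frac{2T}\sigma\Big)\sum_l\alpha_l\beta_{k-l}.
\]
Summing over $k$ proves \eqref{bilinear}.

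By \eqref{hypA}, $\|S_\e\|_{\cX_3}\le C$. Also $|S_\e-S_0|\le Cp\,W_1(g_\e(0),g(0))$, so dominated convergence in $k$ gives $\|S_\e-S_0\|_{\cX_3}\to0$, uniformly in $T$.

Take $T$ so small that $B(U,\cdot)$ has norm at most $1/2$ on both spaces, for all $U$ in the ball. Then \eqref{duhamel} has exactly one solution in $\cX_3$ and exactly one in the larger space $\cX_{-1}$. Our $H$ belongs to $\cX_{-1}$ because $|H|\le1$. Hence it belongs to $\cX_3$, with $\|H\|_{\cX_3}\le C$ and $\|H-S_\e\|_{\cX_3}\le CT$. If $H'$ corresponds to $(U',\e')$, subtracting the two equations gives
\[
\|H-H'\|_{\cX_3}\le2\|S_\e-S_{\e'}\|_{\cX_3}+CT\|U-U'\|_\cA .
\]
The Fourier coefficients of $P_\e(U)$ are $H(t,k,0)$, and at $\xi=0$ the weight of $\cX_3$ is that of $\cA$. This proves the first two assertions. It also gives
\[
\|P_\e(\log a)-a\|_\cA\le CT+\|S_\e-S_0\|_{\cX_3}+\sum_k(1+|k|)e^{3\sigma|k|}\sup_{t\le T}|\hat g(0,k,tk)-\hat g(0,k,0)| ,
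\]
and the last sum tends to zero with $T$ by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:analytic}}

We must solve $e^U-\e^2\Delta U=P_\e(U)$. With $U=\log a+u$, it suffices to find a fixed point of
\[
\Gamma_\e(u)=R_\e\Big[P_\e(\log a+u)-a+\e^2\Delta\log a-a\,(e^u-1-u)\Big].
\]
On the ball $\|u\|_\cA\le\kappa\le1$, the two lemmas and the algebra property show that $\Gamma_\e$ has Lipschitz constant at most $C(T+\kappa)$. They also show that $\|\Gamma_\e(0)\|_\cA\to0$ as $(T,\e)\to(0,0)$. Choose $\kappa$, and then $T$ and $\e_0$, so that the Lipschitz constant is at most $1/2$ and $\|\Gamma_\e(0)\|_\cA\le\kappa/2$ for $0\le\e\le\e_0$. Then $\Gamma_\e$ has a fixed point $u_\e$ in the ball. By the convergence statements of the two lemmas,
\[
\|u_\e-u_0\|_\cA\le2\|\Gamma_\e(u_0)-\Gamma_0(u_0)\|_\cA\to0\qquad\text{as }\e\to0 .
\]
The required solution $g_\e$ is the transport of $g_\e(0)$ by $-\nabla(\log a+u_\e)$. \qed

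\section{Quasineutral limit: proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:QN}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $T_*=T$, $g_\e$ and $g=g_0$ from Proposition \ref{prop:analytic}. Let $L$ bound their potentials in $C([0,T_*];C^2)$, and take $K$ from Proposition \ref{prop:stab}. Under \eqref{threshold}, uniformly on $[0,T_*]$,
\[
\|E_{f_\e}-E_g\|_\infty\le e^{-1/\e}+\|E_{g_\e}-E_g\|_\infty\to0 .
\]
Since also $W_1(f_\e(0),g(0))\to0$ and $E_g$ is Lipschitz, \eqref{dob} gives \eqref{conclusion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check \eqref{hypA} and \eqref{threshold}. As $se^s\ge-1$, the energy bounds the second moments of $f_\e(0)$ uniformly. Since $W_2(f_\e(0),g_\e(0))\le1$, the same holds for $g_\e(0)$. Convergence in distributions therefore implies that $g(0)$ is a probability measure and that $W_1(g_\e(0),g(0))\to0$. Using analyticity for $|v|\le R$ and the second moment for $|v|>R$, we get
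\[
|\hat g_\e(0,k,\xi)|\le CR^d\delta^{-|k|}+CR^{-2}.
\]
The choice $R=\delta^{|k|/(d+2)}$ gives \eqref{hypA}. Finally, the bounds on the size and support of $f_\e(0)$ give
\begin{equation}\label{Lambda}
\Lambda_\e^2\le C\e^{-2}\exp(dC_1\e^{-2}).
\end{equation}
Thus $\Lambda_\e=o(\exp(C_2\e^{-2}))$. For every $K$, condition \eqref{threshold} then holds for small $\e$.
\end{proof}

\section{Mean field limit: proof of Theorem \ref{thm:MF}}\label{sec:MF}

The weighted distance and the density bound below come from Lazarovici \cite{Laz}, and \eqref{loeper} is a form of Loeper's inequality \cite{Loep}. We use one further classical fact \cite{Haj}: for $\phi\in C^1(\bt^d)$ there is $G\ge0$, a multiple of the maximal function of $|\nabla\phi|$, such that
\begin{equation}\label{haj}
|\phi(x)-\phi(y)|\le|x-y|\,(G(x)+G(y)),\qquad\|G\|_2\le C_d\|\nabla\phi\|_2 .
\end{equation}

\begin{prop}\label{prop:MF}
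Let $0<\e\le1$ and $0<r\le1/e$. Let $h$ solve \eqref{reg} on $[0,T]$ with $\rho[h]\le M$, and put $\lambda=\e^{-1}\sqrt{M|\log r|}\ge1$. There is $K'=K'(d,\chi,T)$ such that the following hold on $[0,T]$.
\begin{itemize}
\item[(a)] If $f$ solves \eqref{vpme}, $f(0)=h(0)$ and $\rho[f]\le M$, then $W_2(h,f)\le e^{K'\lambda}r$.
\item[(b)] If $\mu$ solves \eqref{reg} and $W_2^2(\mu(0),h(0))\le e^{-K'\lambda}r^{d+2}$, then $W_2(\mu,h)\le\lambda r^{(d+2)/2}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(h_1,h_2,r')$ be $(h,f,0)$ in case (a) and $(\mu,h,r)$ in case (b). Let $U_i$, $E_i$ and $(X_i,V_i)$ be the potentials, fields and characteristics. Couple the starting points by a $W_2$-optimal plan $\pi$, write $\|\cdot\|$ for the norm of $L^2(\pi)$, and set
\[
D=\lambda\|X_1-X_2\|+\|V_1-V_2\|\ \ge\ W_2(h_1,h_2).
\]
By Chebyshev's inequality,
\[
\chi_r*\rho[h_1](x)\le Cr^{-d}\big[\pi(|X_2-x|\le Cr)+\pi(|X_1-X_2|>r)\big]\le CM+Cr^{-d-2}\|X_1-X_2\|^2 .
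\]
In case (a) we work on $[0,T]$. In case (b) we work on the largest interval $[0,t_*]$ on which $\|X_1-X_2\|^2\le r^{d+2}$. In both cases $\chi_r*\rho[h_1]\le CM$, so $\|\Delta U_i\|_\infty\le CM\e^{-2}$ by Lemma \ref{lem:PB}. By \eqref{loglip}, $\nabla U_i$ oscillates by at most $C\lambda^2r$ on balls of radius $Cr$. Since $\int\nabla\chi_r=0$, it follows, with $\phi=U_1-U_2$, that
\[
\|\nabla E_1\|_\infty\le C\lambda^2,\qquad|E_1-E_2|\le|\chi_r*\nabla\phi|+C\lambda^2(r-r').
\]
Lemma \ref{lem:PB} also gives
\[
\e^2\|\nabla\phi\|_2^2\le\iint\big[\phi(X_1+rz)-\phi(X_2+r'z)\big]\chi(z)\di z\di\pi .
\]
The laws of $X_1+rz$ and $X_2+r'z$ have densities at most $CM$. Hence \eqref{haj} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{loeper}
\e^2\|\nabla\phi\|_2\le C\sqrt M\,\big(\|X_1-X_2\|+r-r'\big).
\end{equation}
As $\|(\chi_r*\nabla\phi)(X_2)\|\le\sqrt M\|\nabla\phi\|_2$, these estimates combine to give
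\[
\|E_1(X_1)-E_2(X_2)\|\le C\lambda^2\big(\|X_1-X_2\|+r-r'\big).
\]
By Gr\"onwall's lemma, $D(t)\le e^{C\lambda t}\big(D(0)+\lambda(r-r')\big)$. In case (a), $D(0)=0$ and we are done. In case (b), $D(0)\le2\lambda W_2(\mu(0),h(0))$. For $K'$ large we get $D<\lambda r^{(d+2)/2}$ on $[0,t_*]$, and by continuity $t_*=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MF}]
Apply Proposition \ref{prop:MF} with $h=f_r$ and $\mu=\mu^N$. For $C=K'\sqrt M$ we have $r^{C|\log r|^{-1/2}}=e^{-K'\lambda}$, so both parts apply. They give $W_2(\mu^N,f)\le\lambda r^{(d+2)/2}+e^{K'\lambda}r$, which tends to zero because $\lambda=o(|\log r|)$.
\end{proof}

\section{Combined limit: proof of Theorem \ref{thm:MFQN}}\label{sec:MFQN}

\begin{lem}\label{lem:reg}
Proposition \ref{prop:stab} remains true, with $K$ depending also on $\chi$, if $f$ solves \eqref{reg} with $r\le e^{-K\Lambda}$ instead of \eqref{vpme}.
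\end{lem}

\begin{proof}
The proofs of \eqref{density} and \eqref{crude} are unchanged. Define $y=\|\nabla U_f-\nabla U_g\|_2$. Two errors appear. First, the use of Lemma \ref{lem:PB} produces the extra term
\[
\int\phi\,(\chi_r*\rho[f]-\rho[f])\di x\le Cr\|\nabla\phi\|_\infty\le C\Lambda^2\omega ,
\]
which has the size of a term already present. Second, as $E_g$ is Lipschitz,
\[
\|E_f-E_g\|_p\le\|\nabla U_f-\nabla U_g\|_p+Cr\qquad(p=2,\infty).
\]
This adds $C\Lambda^2r$ to \eqref{volterra} and $Cr$ to \eqref{final}. Since $r\le\omega\le1$, both inequalities keep their form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MFQN}]
Let $h$ solve \eqref{reg} with datum $f_\e(0)$. By \eqref{Lambda} and $C_3>dC_1$, we have $\Lambda_\e^2=o(|\log r|)$. So Lemma \ref{lem:reg} applies to $h$ and $g_\e$ for large $N$. It gives $\rho[h]\le KM(f_\e(0))$ and, as in the proof of Theorem \ref{thm:general}, $\sup_{t\le T_*}W_1(h,g)\to0$.

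Now apply Proposition \ref{prop:MF}(b) with this density bound. Here $\lambda=\Lambda_\e\sqrt{K|\log r|}=o(|\log r|)$, so $r^\beta\le e^{-K'\lambda}$ for large $N$. Therefore $\sup_{t\le T_*}W_2(\mu^N,h)\le\lambda r^{(d+2)/2}\to0$, and the triangle inequality completes the proof.
\end{proof}

\end{document}
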